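\documentclass{amsart}

\usepackage[a4paper,top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A short disproof of the parity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

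\begin{document}

\begin{abstract}
The parity conjecture of Okounkov and Pandharipande predicted that every tangent space to $\Hilb^d\A^3$ has dimension congruent to $d$ modulo $2$. Giovenzana, Giovenzana, Graffeo and Lella disproved it for all $d\geqslant 12$ by a computer calculation on a family of schemes of length $12$. We prove their theorem by hand in about a page, by comparing degrees in one identity between polynomials in one variable. The identity contains a factor $2$, and we show that in characteristic $2$ the conjecture is true.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex quasi-projective variety, and let $\Hilb^dX$ be the Hilbert scheme of its finite subschemes of length $d$. For a surface this scheme is smooth \cite{Fog}. For a threefold it is singular as soon as $d\geqslant 4$, so the dimension of the tangent space varies from point to point. Okounkov and Pandharipande proposed the following constraint on it.

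\begin{conjecture}[Parity conjecture \cite{Pan}]\label{conj}
If $\dim X=3$, then $\dim_\C\T_{[Z]}\Hilb^dX\equiv d\pmod 2$ at every point $[Z]\in\Hilb^dX$.
\end{conjecture}

The congruence holds for monomial ideals \cite{MNOP} and, more generally, for homogeneous ones \cite{RS}. However, F.~Giovenzana, L.~Giovenzana, Graffeo and Lella \cite{GGGL} found a family of ideals of colength $12$ whose general member, for instance
\begin{equation}\label{eq:example}
I=\big((x)+(y,z)^2\big)^2+(xz-y^3),
\end{equation}
has a tangent space of dimension $45$. This note gives an elementary proof of that fact, and therefore of their main result.

\begin{theoremIntro}[Corollary \ref{cor:main}]
Conjecture \ref{conj} fails in every length $d\geqslant 12$.
\end{theoremIntro}

The proof in \cite{GGGL} uses marked bases to obtain $98$ linear equations in $96$ unknowns, depending on five parameters, and finds their rank with \emph{Macaulay2}. Its authors mention that a proof without a computer is possible \cite[Section 3.1]{GGGL}, but they do not give one, and we know of none in print.

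The work closest to ours is \cite[Example 12]{RS}. There Ramkumar and Sammartano observe that \eqref{eq:example} is homogeneous for the weights $(2,1,1)$. They list, without derivation, the dimensions $1,39,5$ of the graded pieces of the tangent space, and they locate the failure of parity in degree $-2$. We use the same grading. In degrees $\geqslant -1$ the syzygies then impose no conditions, a standard observation (compare \cite[Remark 1.5]{GGGL2}). Our contribution is the treatment of the degrees $\leqslant -2$: after restriction to the curve $(t^3,t,1)$, six syzygies telescope to the single identity \eqref{eq:key}, from which the answer can be read off. A change of variables removes the five parameters beforehand. The only result we quote in the proof is the usual description of the tangent space.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} sets up the grading. Section \ref{sec:main} begins with the proof of the theorem. It ends with two complements on which that proof does not depend: a short argument for the smoothability of the counterexamples, and a proof of the conjecture in characteristic $2$.

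\section{Preliminaries}\label{sec:prelim}

Let $R=\C[x,y,z]$ and $\mathfrak m=(x,y,z)$. For an ideal $I\subset R$ of colength $d$ there is an isomorphism
\begin{equation}\label{eq:tangent}
\T_{[I]}\Hilb^d\A^3\simeq\Hom_R(I,R/I),
\end{equation}
see \cite[Corollary 6.4.10]{FGA}. The right-hand side is the direct sum of its localisations at the points of the support of $R/I$, and a reduced point contributes a summand of dimension $3$.

Throughout, $R$ is graded by
\[
\deg x=2,\qquad \deg y=\deg z=1.
\]
(A \emph{linear form} still means an element of $\langle x,y,z\rangle$.) The pieces $R_0,\dots,R_4$ have dimensions $1,2,4,6,9$. The ideal $(x)+\mathfrak m^2$ is generated by $R_2=\langle z^2,yz,y^2,x\rangle$, and every monomial of degree at least $4$ is divisible by a product of two monomials of degree $2$. Hence
\begin{equation}\label{eq:truncation}
\big((x)+\mathfrak m^2\big)^2=(R_4)=R_{\geqslant 4}.
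\end{equation}

\section{Main results}\label{sec:main}

The following is \cite[Theorem 3.1]{GGGL}, with the generality condition spelled out.

\begin{theorem}\label{thm:main}
Let $\ell$ be a nonzero linear form and $L$ a complement of $\langle\ell\rangle$ in the space of linear forms. Let $v=c+\ell\lambda\neq 0$, with $c\in\Sym^3L$ and $\lambda\in L$. Then the ideal
\begin{equation}\label{eq:family}
I=\big((\ell)+\mathfrak m^2\big)^2+(v)
\end{equation}
has colength $12$. If $\lambda$ is nonzero and does not divide $c$, as is the case for general $v$, then
\[
\dim_\C\T_{[I]}\Hilb^{12}\A^3=45.
\]
\end{theorem}

\begin{proof}
Choose coordinates with $\ell=x$ and $L=\langle y,z\rangle$. Then $v\in R_3$, and $I=(v)+R_{\geqslant4}$ by \eqref{eq:truncation}. So $A=R/I$ is graded, and its nonzero pieces $A_0,A_1,A_2,A_3$ have dimensions $1,2,4,5$. These add up to $12$.

Under the hypothesis on $\lambda$ we can choose the basis $y,z$ of $L$ so that $\lambda=z$ and $c=-y^3+zq$, with $q\in\Sym^2L$. After the graded automorphism $x\mapsto x-q$ we may thus assume that
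\[
v=xz-y^3.
\]
The seven monomials
\[
(g_0,\dots,g_6)=(z^4,\ yz^3,\ y^2z^2,\ xz^2,\ xyz,\ xy^2,\ x^2),
\]
together with $zv=xz^2-y^3z$ and $yv=xyz-y^4$, form a basis of $R_4$. Therefore $v,g_0,\dots,g_6$ generate $I$ and have no nonzero syzygy of degree less than $5$. Write $\Hom_R(I,A)=\bigoplus_kT_k$, where $T_k$ consists of the maps of degree $k$. A map $\varphi\in T_k$ is determined by the values $\varphi(v)\in A_{k+3}$ and $\varphi(g_i)\in A_{k+4}$.

\smallskip
\emph{Degrees $k\geqslant-1$.} A syzygy of degree $n\geqslant5$ imposes on these values an equation in $A_{n+k}=0$. So the values are arbitrary, and $T_k\simeq A_{k+3}\oplus A_{k+4}^{\oplus7}$. This gives
\[
\dim T_{-1}=4+7\cdot5=39,\qquad \dim T_0=5,\qquad T_k=0\quad\text{for }k>0.
\]

\emph{Degrees $k\leqslant-2$.} The substitution $(x,y,z)\mapsto(t^3,t,1)$ defines a ring homomorphism $R/(v)\to\C[t]$, and $R/(v)$ agrees with $A$ in degrees at most $3$. The substitution sends the bases $\{1\}$, $\{z,y\}$, $\{z^2,yz,y^2,x\}$ to $\{1\}$, $\{1,t\}$, $\{1,t,t^2,t^3\}$. So it identifies $A_0,A_1,A_2$ with the spaces of polynomials of degree at most $0,1,3$, respectively. Hence $\varphi\in T_k$ is determined by the images $u,p_i\in\C[t]$ of $\varphi(v),\varphi(g_i)$, and
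\[
\deg u\leqslant1,\qquad\deg p_i\leqslant3.
\]
Now consider the six syzygies of degree $5$
\begin{align*}
zg_1&=yg_0, & zg_2&=yg_1, & zg_3&=yg_2+z^2v,\\
zg_4&=yg_3, & zg_5&=yg_4, & zg_6&=yg_5+xv.
\end{align*}
Applying $\varphi$ gives equations in $A_{k+5}$. Since $k+5\leqslant3$, we may substitute in them, and we obtain
\begin{align*}
p_1&=tp_0, & p_2&=tp_1, & p_3&=tp_2+u,\\
p_4&=tp_3, & p_5&=tp_4, & p_6&=tp_5+t^3u.
\end{align*}
Thus $p_0$ and $u$ determine $\varphi$, and
\begin{equation}\label{eq:key}
p_6=t^6p_0+2t^3u.
\end{equation}
Both $p_6$ and $t^3u$ have degree less than $6$, so $p_0=0$. Then $2t^3u=p_6$ has degree at most $3$, so $u$ is a constant. This proves that $\dim T_{-2}\leqslant1$. If $k\leqslant-3$, then $\deg p_6\leqslant1$, which forces $u=0$; hence $T_k=0$.

Finally, the map $I\to A$ induced by $\partial/\partial x$ is $R$-linear by the Leibniz rule. It has degree $-2$ and sends $v$ to $z\neq0$. So $\dim T_{-2}=1$, and by \eqref{eq:tangent} the tangent space has dimension $1+39+5=45$.
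\end{proof}

\begin{corollary}\label{cor:main}
For every $d\geqslant12$, some tangent space to $\Hilb^d\A^3$ has dimension $3d+9$. In particular, Conjecture \ref{conj} fails in length $d$.
\end{corollary}

\begin{proof}
Take the union of the scheme defined by \eqref{eq:example} with $d-12$ distinct reduced points away from the origin. Its tangent space has dimension $45+3(d-12)=3d+9\not\equiv d\pmod2$.
\end{proof}

\begin{remark}
Write $c=y^3+b_1y^2z+b_2yz^2+b_3z^3$ and $\lambda=b_4y+b_5z$. The hypothesis of Theorem \ref{thm:main} says that
\[
c(-b_5,b_4)=b_3b_4^3-b_2b_4^2b_5+b_1b_4b_5^2-b_5^3
\]
is nonzero. This is exactly the condition $\mathfrak B\neq0$ extracted in \cite[Appendix A.1]{GGGL} from the minors of the linear system. Thus $\mathfrak B$ is the resultant of $\lambda$ and $c$.
\end{remark}

The description $I=(v)+R_{\geqslant4}$ also recovers \cite[Proposition 3.8]{GGGL} without an explicit deformation. We use the familiar device of realising $I$ as an initial ideal of a set of points, as in \cite{CEVV}.

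\begin{proposition}
All the ideals \eqref{eq:family} are limits of ideals of $12$ distinct points.
\end{proposition}

\begin{proof}
The ideals $(v)+R_{\geqslant4}$ form a flat family over $\Pj(R_3)$, and the property in question is closed. So it suffices to treat a general $v$, and as above we may take $v=xz-y^3$. This polynomial is irreducible, so $(R/(v))_{\leqslant3}$ is a $12$-dimensional space of functions on the surface $\{v=0\}$. Choose a set $\Gamma$ of $12$ points of the surface such that evaluation $(R/(v))_{\leqslant3}\to\C^\Gamma$ is bijective. Every element of $R_4$ then agrees on $\Gamma$ with an element of $R_{\leqslant3}$. Hence the ideal $I'$ generated by the top-degree parts of the elements of $I_\Gamma$ contains $R_4$ as well as $v$, and so contains $I$. But $I'$ is the flat limit of $I_\Gamma$ under weighted rescaling of the coordinates \cite[Theorem 15.17]{Eis}, and it has colength $12$. Therefore $I'=I$.
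\end{proof}

\subsection{Comments}
The proof of Theorem \ref{thm:main} works over any algebraically closed field in which the coefficient $2$ of \eqref{eq:key} is nonzero. Whether the conjecture holds in characteristic $2$ is left open in \cite{GGGL,GGGL2}. It does, so the division by $2$ cannot be avoided. The bilinear form used below is the Hessian of the potential $\tr(X_1[X_2,X_3])$, whose critical locus is the Hilbert scheme \cite{BBS}. The relation between its rank and the tangent space is well known over $\C$, see for instance \cite[Proposition 3.1]{Jia}.

\begin{proposition}
Let $\Bbbk$ be a field of characteristic $2$, and let $I\subset P=\Bbbk[x_1,x_2,x_3]$ be an ideal of colength $d$. Then $\dim_\Bbbk\Hom_P(I,P/I)\equiv d\pmod2$.
\end{proposition}

\begin{proof}
Let $A=P/I$, and let $X_i\in E=\End_\Bbbk A$ be multiplication by $x_i$. The sequence $0\to I\to P\to A\to0$ gives $\Hom_P(I,A)\simeq\Ext^1_P(A,A)$. An extension of $A$ by $A$ is given by three commuting block matrices $\left(\begin{smallmatrix}X_i&a_i\\0&X_i\end{smallmatrix}\right)$, that is, by an element of
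\[
K=\big\{a\in E^3 \;\big|\; [X_i,a_j]+[a_i,X_j]=0\text{ for all }i<j\big\}.
\]
It splits exactly when $a=([X_i,h])_i$ for some $h\in E$. Since $\End_PA=A$, such triples form a subspace of dimension $d^2-d$. Thus $\dim\Hom_P(I,A)=\dim K-(d^2-d)\equiv\dim K\pmod 2$.

The trace pairing on $E$ is nondegenerate, so $K$ is the kernel of the bilinear form on $E^3$
\[
B(a,b)=\sum\tr\big(([X_i,a_j]+[a_i,X_j])\,b_k\big),
\]
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. By cyclicity of the trace,
\[
B(a,a)=2\sum\tr\big(X_i[a_j,a_k]\big)=0.
\]
So $B$ is alternating, its rank is even, and $\dim K\equiv3d^2\equiv d\pmod2$.
\end{proof}

\end{document}
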